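\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{\textbf{Symmetric Triangulations without Hemispheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We settle a question raised by T.~Prescott and F.~E.~Su in connection with
  their constructive proof of the lemmas of Tucker and Ky Fan [J.~Combin.\
  Theory Ser.~A 111 (2005), 257--265].

  Their proof applies to an antipodally symmetric triangulation of the sphere
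  $S^n$ provided that it contains a flag of hemispheres: a ball which covers
  the sphere together with its antipode and meets it exactly in the boundary,
  a similar ball in that boundary, and so on. They asked whether such a flag
  always exists. It does if $n\leq 2$. For each $n\geq 3$, we construct
  symmetric triangulations in which even the largest ball of the flag cannot be
  found. The examples consist of geodesic simplices, which can be made as small
  as we please. The obstruction is a pair of linked cycles in opposite
  hemispheres, and its presence is forced by the Gallai--Witt theorem.
\end{abstract}

\section{Introduction}

Tucker's lemma~\cite{Tuc46} and its generalisation by Ky Fan~\cite{Fan52} are
the combinatorial counterparts of the Borsuk--Ulam theorem. Among their
applications are a combinatorial proof of Kneser's conjecture~\cite{Mat04} and
algorithms for consensus halving~\cite{SS03}.

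Let $S^n$ be the unit sphere in $\RR^{n+1}$. A triangulation $K$ of $S^n$ is
\emph{symmetric} if $-\sigma\in K$ for every $\sigma\in K$. A \emph{flag of
hemispheres} is a sequence $H_0\subset H_1\subset\dots\subset H_n$ of subsets of
$S^n$, where $H_d$ is homeomorphic to a closed $d$-ball, $H_n\cup -H_n=S^n$, and
\[
  \partial H_d=H_d\cap -H_d=H_{d-1}\cup -H_{d-1}\qquad(1\leq d\leq n).
\]
We say that $K$ is \emph{aligned with hemispheres}, or just \emph{aligned}, if
there is a flag in which each $H_d$ lies in the $d$-skeleton of $K$. Prescott
and Su~\cite{PS05} introduced these notions in order to give a path-following
proof of the following form of Fan's lemma.

\begin{theorem}[Fan's lemma]\label{thm:fan}
  Let $K$ be an aligned symmetric triangulation of $S^n$, and let
  $\lambda:V(K)\to\ZZ\setminus\{0\}$ satisfy $\lambda(-v)=-\lambda(v)$ for every
  vertex $v$ and $\lambda(u)+\lambda(v)\neq0$ for every edge $uv$. Then an odd
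  number of $n$-simplices have labels $k_0,-k_1,\dots,(-1)^nk_n$ with
  $0<k_0<\dots<k_n$.
\end{theorem}

The earlier constructive proof of Tucker's lemma by Freund and
Todd~\cite{FT81} needs $K$ to refine the octahedral subdivision, and every such
triangulation is aligned. Aligned triangulations have since been used in the
study of generalised Mycielski graphs~\cite{MS19} and of the complexity of
consensus halving~\cite{FFGZ18}. The lemmas themselves hold for all symmetric
triangulations (see~\cite{Mus16}), so one may suspect that alignment is no
restriction at all. Prescott and Su close their paper with this question,
noting that a positive answer, with a way of finding the flag, would make their
algorithm applicable in full generality.

\begin{problem}\label{prob:ps}
  Is every symmetric triangulation of $S^n$ aligned with hemispheres?
\end{problem}

The case $n=1$ is trivial, and the case $n=2$ is settled by a standard
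shortest-path argument.

\begin{theorem}\label{thm:2d}
  Every symmetric triangulation of $S^2$ is aligned.
\end{theorem}

\begin{proof}
  Among all edge paths joining two antipodal vertices, let
  $R=v_0v_1\dots v_k$ be a shortest one. We have $k\geq2$, since an edge with
  antipodal ends would be mapped to itself and contain a fixed point of the
  antipodal map. By minimality, $R$ and $-R$ meet only in their ends. Hence
  $R\cup-R$ is a simple closed curve, and it bounds two discs. By Brouwer's
  theorem, the antipodal map preserves neither of them, so it exchanges them.
  The vertex $v_0$, the path $R$ and either disc form the required flag.
\end{proof}

We will prove that Problem~\ref{prob:ps} has a negative answer in all the
remaining dimensions, and that the failure occurs at the very top of the flag.
Define a \emph{hemisphere of $K$} to be a closed topological $n$-ball
$H\subset S^n$ such that $H\cup-H=S^n$, $H\cap-H=\partial H$, and each simplex
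of $K$ is contained in $H$ or in $-H$. If $K$ is aligned, then $H_n$ is a
hemisphere of $K$, because $H_n\cap-H_n$ misses the interior of every
$n$-simplex. The following theorem is proved in Section~\ref{sec:main};
geodesic triangulations and their mesh are defined in
Section~\ref{sec:terminology}.

\begin{theorem}\label{thm:main}
  For every $n\geq3$ and every $\delta>0$, there is a symmetric geodesic
  triangulation of $S^n$ with mesh less than $\delta$ which has no hemisphere.
  In particular, it is not aligned.
\end{theorem}

The examples lie close to two classes in which the answer is positive. As we
show in Section~\ref{sec:positive}, they cannot be boundaries of centrally
symmetric polytopes, and they become aligned after one barycentric subdivision.

Knotted subcomplexes are a familiar obstruction to building a sphere from
balls; see Lickorish~\cite{Lic91} and Hachimori and Ziegler~\cite{HZ00}. We use
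links instead. In Section~\ref{sec:cycles}, we construct the pieces of a
geodesic complex in which linked cycles on opposite sides are unavoidable,
however the simplices are distributed between $H$ and $-H$.

\section{Terminology and preliminary results}
\label{sec:terminology}

We follow Seifert and Threlfall~\cite{ST80} for topology and
Ziegler~\cite{Zie95} for polytopes and fans. All complexes are finite, and all
chains and cochains have coefficients in $\FF_2$. A \emph{facet} of a complex is
a maximal simplex. A subcomplex $A$ of $L$ is \emph{induced} if it contains each
simplex of $L$ whose vertices all belong to $A$. Any subcomplex becomes induced
in the \emph{barycentric subdivision relative to $A$}, obtained by stellar
subdivisions of the simplices outside $A$ in order of decreasing dimension.

A nonzero vector will often stand for the point of $S^n$ on its ray. A set of
vectors is in \emph{general position} if any $n+1$ or fewer of them are linearly
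independent. A linearly independent set $\sigma$ determines the \emph{geodesic
simplex} $|\sigma|$, the intersection of $S^n$ with the cone generated by
$\sigma$. Two such simplices are \emph{compatible} if
$|\sigma|\cap|\tau|=|\sigma\cap\tau|$. Equivalently, they are \emph{separated} by
a linear functional which is zero on $\sigma\cap\tau$, positive on
$\sigma\setminus\tau$ and negative on $\tau\setminus\sigma$. Compatibility passes
to faces and survives small perturbations of the vertices. Moreover,
\begin{equation}\label{eq:compatible}
  \text{if $\sigma\cup\tau$ is linearly independent, then $\sigma$ is
  compatible with $\tau$ and $-\tau$.}
\end{equation}

A \emph{geodesic complex} $A$ is a family of pairwise compatible geodesic
simplices which is closed under taking faces; in other words, it is the
intersection of $S^n$ with a simplicial fan. We write $|A|$ for the union of its
simplices, and call $A$ a \emph{geodesic triangulation} if $|A|=S^n$. The
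\emph{mesh} of $A$ is the largest diameter of a simplex in the spherical metric.

Let $p,q\geq1$ and $p+q=n-1$. Suppose that $\alpha$ is a $p$-cycle and $\beta$
is a $q$-cycle, both made of geodesic simplices, with disjoint supports
$|\alpha|$ and $|\beta|$. The \emph{linking number}
$\lk(\alpha,\beta)\in\FF_2$ is the parity of the number of points in which
$\alpha$ meets a $(q+1)$-chain bounded by $\beta$ and transversal to $\alpha$.
It does not depend on this chain, it is additive in $\beta$, and it vanishes if
$\alpha$ is null-homologous in $S^n\setminus|\beta|$; see~\cite[\S77]{ST80}. The
next lemma is the only property of hemispheres that we need.

\begin{lemma}\label{lem:unlinked}
  Let $H\subset S^n$ be a closed topological $n$-ball with $H\cap-H=\partial H$,
  and let $\alpha$ and $\beta$ be as above. If $|\alpha|\subset H$ and
  $|\beta|\subset-H$, then $\lk(\alpha,\beta)=0$.
\end{lemma}

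\begin{proof}
  Identify $H$ with the unit ball and contract it radially to the centre. At
  time $0$, the cycle $\alpha$ misses $|\beta|$ by assumption. At all later
  times it lies in $H\setminus\partial H$, which misses $-H$. Thus $\alpha$ is
  null-homologous in $S^n\setminus|\beta|$.
\end{proof}

We use the Gallai--Witt theorem in its finite form
(see~\cite[Section~2.3]{GRS90}).

\begin{theorem}\label{thm:gw}
  Let $\Lambda\cong\ZZ^m$, let $F\subset\Lambda$ be finite, and let $r\geq1$.
  There is a finite set $\Lambda_0\subset\Lambda$ such that every
  $r$-colouring of $\Lambda_0$ has a monochromatic subset of the form $a+dF$,
  where $a\in\Lambda$ and $d$ is a positive integer.
\end{theorem}

We also need to extend a geodesic complex to the whole sphere without
subdividing it. For complexes in Euclidean space, such a result goes back to
Bing~\cite[Theorem~I.2A]{Bin83}. The following version is the completion
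theorem for simplicial fans, as proved by Rohrer~\cite{Roh11}.

\begin{theorem}\label{thm:completion}
  Every geodesic complex in a sphere is a subcomplex of a geodesic
  triangulation of that sphere.
\end{theorem}

Our extension has to be symmetric and fine as well. We obtain it by Bing's
method of first surrounding the given complex with thin simplices.

\begin{lemma}\label{lem:extension}
  Every symmetric geodesic complex $A$ in $S^n$ with mesh less than $\delta$ is
  a subcomplex of a symmetric geodesic triangulation of $S^n$ with mesh less
  than $\delta$.
\end{lemma}

\begin{proof}
  Let $L$ be any symmetric geodesic complex with mesh less than $\delta$, and
  let $\sigma\in L$ be a nonempty simplex of dimension less than $n$. We first
  enlarge $L$, keeping these properties, so that the relative interior of
  $|\sigma|$ lies in the interior of $|L|$.

  The link of $\sigma$ projects orthogonally to a geodesic complex $L_\sigma$ in
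  the unit sphere of $(\spn\sigma)^\perp$. Extend $L_\sigma$ to a geodesic
  triangulation $M$ of that sphere by Theorem~\ref{thm:completion}. After a
  relative barycentric subdivision, $L_\sigma$ is induced in $M$. Let $b$ be the
  sum of the vertices of $\sigma$, and let $\varepsilon>0$ be small. Lift each
  vertex of $L_\sigma$ back to the corresponding vertex of $L$, and lift every
  other vertex $u$ of $M$ to the new vertex $b+\varepsilon u$. For $\mu\in M$
  with lift $\tilde\mu$, add to $L$ the simplex $\sigma\cup\tilde\mu$, its
  antipode, and their faces.

  To verify compatibility, it suffices by symmetry to consider
  $\rho=\sigma\cup\tilde\mu$ and a simplex $\rho'$ which is old or has the form
  $\pm(\sigma\cup\tilde\mu')$. If $\rho'\supset\sigma$, then
  $\rho'=\sigma\cup\tilde\mu'$ for some $\mu'\in M$, and a functional separating
  $\mu$ from $\mu'$ pulls back to one separating $\rho$ from $\rho'$. Otherwise,
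  let $\rho_0$ and $\rho_0'$ be the sets of old vertices of $\rho$ and $\rho'$.
  Both are simplices of $L$, since $L_\sigma$ is induced. Let $\psi$ separate
  $\rho_0$ from $\rho'_0$. As $\sigma$ is contained in $\rho_0$ but not in
  $\rho'_0$, we have $\psi(b)>0$. For small $\varepsilon$, the functional $\psi$
  is therefore positive on the new vertices of $\rho$, which are close to $b$,
  and negative on those of $\rho'$, which are close to $-b$. So it separates
  $\rho$ from $\rho'$.

  The simplex $|\rho|$ tends to $|\rho_0|$ as $\varepsilon\to0$, so the mesh
  stays below $\delta$. Since $M$ covers its sphere, the simplices containing
  $\sigma$ now cover a neighbourhood of the relative interior of $|\sigma|$.

  Applying this step to the simplices of $A$ in turn, we obtain a symmetric
  geodesic complex $L\supset A$ with mesh less than $\delta$ such that $|A|$
  lies in the interior of $|L|$. By a relative barycentric subdivision, we may
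  assume that $A$ is induced in $L$. Let $U$ be the union of the open stars in
  $L$ of the vertices of $A$. Each of these vertices is interior to $|L|$, so
  $U$ is open in $S^n$.

  Choose a symmetric geodesic triangulation $T$ of $S^n$ with mesh less than
  $\delta$ such that each simplex of $L$ is a union of simplices of $T$. (Cut
  the sphere by sufficiently many hyperplanes through the origin and subdivide
  barycentrically.) A simplex of $L$ meeting $U$ has the form $\sigma\cup\mu$,
  where $\sigma\in A$ and $\mu$ has no vertex in $A$. Subdivide it into the
  simplices $\sigma\cup\tau$ with $\tau\in T$ and $|\tau|\subset|\mu|$. This
  triangulates the closure of $U$, leaves $A$ intact, and agrees with $T$ on the
  boundary of $U$. Adding the simplices of $T$ disjoint from $U$ gives the
  required triangulation.
\end{proof}

\section{Relation to polytopes and subdivisions}
\label{sec:positive}

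The two observations in this section are elementary and are not needed for
Theorem~\ref{thm:main}. They show how little room there is to strengthen it.
The first one rests on the usual splitting of a polytope along a shadow
boundary.

\begin{proposition}\label{prop:polytope}
  If $Q=-Q$ is a simplicial $(n+1)$-polytope, then the radial projection of its
  boundary complex is an aligned triangulation of $S^n$.
\end{proposition}

\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. Project $Q$ along a
  direction parallel to none of its facets, and let $Q'$ be the image. The union
  $H$ of the upper facets of $Q$ projects homeomorphically onto $Q'$, and the
  union of the lower facets is $-H$. The set $H\cap-H=\partial H$ is a
  subcomplex which projects isomorphically onto the boundary complex of $Q'$.
  In particular, $Q'$ is a centrally symmetric simplicial polytope. Lift a flag
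  of hemispheres from $\partial Q'$ to $\partial H$ and append $H$.
\end{proof}

\begin{proposition}\label{prop:sd}
  The barycentric subdivision of a symmetric geodesic triangulation $K$ of
  $S^n$ is aligned.
\end{proposition}

\begin{proof}
  Fix great spheres $S^0\subset S^1\subset\dots\subset S^n$. For each nonempty
  $\sigma\in K$, take the least $k$ such that $S^k$ meets the relative interior
  of $|\sigma|$, and choose a point $b_\sigma$ in the intersection, in such a way
  that $b_{-\sigma}=-b_\sigma$. Let $K'$ be the subdivision of $K$ formed with
  these points in place of the barycentres.

  The triangulation $K$ cuts $S^k$ into convex cells, one for each simplex
  $\sigma$ whose relative interior meets $S^k$, and $b_\sigma$ lies in the
  relative interior of the corresponding cell. Hence each $S^k$ is a subcomplex
  of $K'$, and so are the two halves into which it is cut by $S^{k-1}$. Thus
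  $K'$ is aligned. The natural isomorphism from $K'$ to the barycentric
  subdivision commutes with the antipodal map, so it carries the flag to a flag.
\end{proof}

\section{Monochromatic cycles}
\label{sec:cycles}

From now on, we fix $n\geq3$ and put
\[
  q=\lfloor n/2\rfloor,\qquad p=n-1-q.
\]
Note that $1\leq p\leq q\leq n-2$ and $2p+2\leq n+1\leq 2q+2$. It may help to
keep in mind the case $n=3$, where $p=q=1$ and all complexes in this section are
graphs.

The construction has two ingredients. The first is a $q$-dimensional complex
that must have a cycle in $H$ or in $-H$. The second is a $p$-dimensional
complex that forces two such cycles to make the same choice.

\begin{lemma}\label{lem:block}
  Every nonempty open subset of $S^n$ contains a geodesic complex $B$, all of
  whose facets have dimension $q$, such that any $2$-colouring of the facets
  yields a nonzero monochromatic $q$-cycle.
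\end{lemma}

\begin{proof}
  It suffices to find a linear complex with this property in $\RR^n$, since we
  can then shrink it and project it radially from a tangent hyperplane. Place
  the vertices $1,\dots,N$, with $N$ large, in this order on the moment curve.
  If $n$ is odd, let the facets of $B$ be all $(q+1)$-subsets of
  $\{1,\dots,N\}$. If $n$ is even, take only the subsets which contain $1$ or two
  consecutive integers.

  Suppose that two facets $\sigma$ and $\tau$ do not meet in a common face. Then
  there is a nonzero affine dependence whose positive part lies in $\sigma$ and
  whose negative part lies in $\tau$. The coefficients of a dependence on the
  moment curve change sign at least $n+1$ times, so there are $n+2$ vertices
  belonging alternately to $\sigma$ and to $\tau$. It follows that $n=2q$, and
  that $\sigma$ and $\tau$ are disjoint and interlace. Neither contains two
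  consecutive integers, so both contain $1$, a contradiction.

  The boundary map on the $q$-chains of the simplex with $N$ vertices has rank
  $\binom{N-1}{q}$, so any larger number of facets support a nonzero cycle. It
  remains to see that $B$ has more than $2\binom{N-1}{q}$ facets. For odd $n$,
  their number is $\binom{N}{q+1}=\frac{N}{q+1}\binom{N-1}{q}$. For even $n$, it
  is
  \[
    \binom{N}{q+1}-\binom{N-1-q}{q+1}=\sum_{j=1}^{q+1}\binom{N-j}{q}
    =(q+1-o(1))\binom{N-1}{q},
  \]
  and $q\geq2$. In both cases the bound holds for large $N$.
\end{proof}

For a finite set $X\subset\ZZ^2$, let $P_X$ be the abstract complex with vertex
set $\{0,\dots,p\}\times X$ and facets $\{(0,a_0),\dots,(p,a_p)\}$. We identify
such a facet with the tuple $\ba=(a_0,\dots,a_p)\in X^{p+1}$, and write
\[
  a_0+\dots+a_p=(s_1(\ba),s_2(\ba)).
\]
For $k\in\{1,2\}$, define a $p$-cochain $f_k$ on $P_X$ by setting $f_k(\ba)=1$
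if $s_k(\ba)>0$, and $f_k(\ba)=0$ otherwise.

The way in which the Gallai--Witt theorem enters the next proof is borrowed from
the lower bound of Chandra, Furst and Lipton~\cite{CFL83} for multi-party
communication protocols.

\begin{lemma}\label{lem:ramsey}
  There is a finite set $X\subset\ZZ^2$ with the following property. For every
  partition of the facets of $P_X$ into classes $\mathcal F_1$ and
  $\mathcal F_2$, there exist $k\in\{1,2\}$ and a $p$-cycle $\alpha$ with all its
  facets in $\mathcal F_k$ such that $f_k(\alpha)=1$.
\end{lemma}

\begin{proof}
  Let $\Lambda\cong\ZZ^{2p}$ be the group of tuples in $(\ZZ^2)^{p+1}$ with sum
  zero. For $\eta\in\{0,1\}^2$, let $\eta^{(i)}$ be the tuple with $\eta$ in
  position $i$ and zeros elsewhere. Apply Theorem~\ref{thm:gw} with $r=4^{p+1}$
  and
  \[
    F=\{\eta^{(0)}-\eta^{(i)}:\eta\in\{0,1\}^2,\ 0\leq i\leq p\}
    \subset\Lambda,
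  \]
  and choose $X$ so that $\Lambda_0\subset X^{p+1}$.

  Suppose that the conclusion fails for some partition. Then $f_k$ vanishes on
  all cycles supported in $\mathcal F_k$, so on the chains supported in
  $\mathcal F_k$ it factors through the boundary map. Hence there are
  $(p-1)$-cochains $g_1$ and $g_2$ such that
  \begin{equation}\label{eq:coboundary}
    f_k(\ba)=G_k(\ba):=\sum_{i=0}^p g_k(\partial_i\ba)
    \qquad\text{for all }\ba\in\mathcal F_k,
  \end{equation}
  where $\partial_i\ba$ is the face of $\ba$ obtained by omitting position $i$.

  Colour each $\ba\in\Lambda_0$ by the list of the $2(p+1)$ values
  $g_k(\partial_i\ba)$, and take a monochromatic set $\ba+dF\subset\Lambda_0$. It
  contains $\ba$, because $0\in F$. Choose $\eta=(\eta_1,\eta_2)\in\{0,1\}^2$
  with $\eta_k\neq G_k(\ba)$ for both values of $k$, and put
  \[
    \by=\ba+d\eta^{(0)}.
  \]
  For each $i$, the tuple $\by$ agrees outside position $i$ with
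  $\ba+d(\eta^{(0)}-\eta^{(i)})\in\ba+dF$. The cases $i=0$ and $i=1$ show that
  $\by\in X^{p+1}$. As $\ba+dF$ is monochromatic, we also get
  $g_k(\partial_i\by)=g_k(\partial_i\ba)$ for all $i$ and $k$, and so
  $G_k(\by)=G_k(\ba)$. On the other hand, the entries of $\by$ add up to $d\eta$,
  so $f_k(\by)=\eta_k\neq G_k(\by)$. By~\eqref{eq:coboundary}, the facet $\by$
  belongs to neither class, which is absurd.
\end{proof}

We now place $P_X$ in the sphere so that $f_1$ and $f_2$ become linking numbers.
For $n=3$, the result is a thin bundle of arcs which passes two given edges,
some arcs on one side and some on the other.

\begin{lemma}\label{lem:bundle}
  Let $D_1$ and $D_2$ be geodesic complexes in an open spherical cap $C$ of
  radius less than $\pi/2$. Assume that all their facets have dimension $q$, and
  that their vertex sets are disjoint and together in general position. Let
  $\tau_k$ be a facet of $D_k$ for $k\in\{1,2\}$. Then there is a
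  $p$-dimensional geodesic complex $P$ in $C\setminus(|D_1|\cup|D_2|)$ with the
  following property.
  \begin{itemize}
  \item[$(\ast)$] Let $\beta_1$ and $\beta_2$ be $q$-cycles of $D_1$ and $D_2$
    containing $\tau_1$ and $\tau_2$, respectively. For every partition of the
    facets of $P$ into classes $\mathcal F_1$ and $\mathcal F_2$, there exist
    $k\in\{1,2\}$ and a $p$-cycle $\alpha$ with all its facets in $\mathcal F_k$
    such that $\lk(\alpha,\beta_k)=1$.
  \end{itemize}
  The conclusion persists under sufficiently small perturbations of the vertices
  of $P$.
\end{lemma}

\begin{proof}
  Let $T_k=\spn\tau_k$, and let $S_k=T_k\cap S^n$ be the great $q$-sphere
  containing $|\tau_k|$. Since $2q+2\geq n+1$, general position gives
  $T_1+T_2=\RR^{n+1}$. In what follows, $\rho$ ranges over the facets of $D_1$
  and $D_2$ other than $\tau_1$ and $\tau_2$.

  For generic points $x_k$ in the relative interior of $|\tau_k|$, the sets
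  \[
    \tau_1\cup\{x_2\},\qquad\tau_2\cup\{x_1\},\qquad\rho\cup\{x_1,x_2\}
  \]
  are all linearly independent. Indeed, each of these requirements is a
  Zariski-open condition on $T_1\times T_2$. It is met when $x_k$ is a vertex of
  $\tau_k$ (outside $\rho$, in the third case), because $q+3\leq n+1$. Fix such
  points, and let $W$ be spanned by $x_1$, $x_2$ and $p-1$ further generic
  vectors. Then $\dim W=p+1$, and as $p+q+2=n+1$,
  \[
    W\cap T_k=\RR x_k,\qquad W\cap\spn\rho=\{0\}.
  \]
  Thus $W+T_k$ is a hyperplane, say the kernel of a functional $\varphi_k$.
  Since $T_1+T_2=\RR^{n+1}$, the functionals $\varphi_1$ and $\varphi_2$ are
  linearly independent.

  Choose a geodesic $p$-simplex $e=\{w_0,\dots,w_p\}$ in $W\cap C$, narrowly
  surrounding the arc $x_1x_2$, with both $x_1$ and $x_2$ in its relative
  interior. Write
  \[
    x_k=\sum_{i=0}^p\lambda_{k,i}w_i,\qquad\lambda_{k,i}>0.
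  \]
  Let $Y$ be the union of the simplices $|\rho|$ and the closures of
  $S_1\setminus|\tau_1|$ and $S_2\setminus|\tau_2|$. The simplex $|e|$ meets $S_k$
  only in $x_k$ and misses every $|\rho|$, so it misses the compact set $Y$. Let
  $U\subset C\setminus Y$ be a convex open neighbourhood of $|e|$.

  Take $X$ from Lemma~\ref{lem:ramsey}. By the independence of $\varphi_1$ and
  $\varphi_2$, for each $i$ and each $a=(a^1,a^2)\in X$ there is a vector
  $t_i(a)$ such that
  \[
    \lambda_{k,i}\,\varphi_k(t_i(a))=a^k-\frac1{2p+2}\qquad(k=1,2).
  \]
  Place the vertex $(i,a)$ of $P_X$ at $w_i+\varepsilon t_i(a)$, where
  $\varepsilon>0$ is small enough for all these points to lie in $U$. For each
  $k$, fix a vector $z_k$ with $\varphi_k(z_k)=1$, and let
  $\pi_k:\RR^{n+1}\to\RR^{n+1}/T_k$ be the quotient map.

  \begin{claim}\label{cl:sign}
    If $\varepsilon$ is sufficiently small, then for each facet $\ba$ of $P_X$
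    and each $k$, the images of the vertices of $\ba$ under $\pi_k$ form a basis
    of $\RR^{n+1}/T_k$. The coordinates of $\pi_k(z_k)$ in this basis are all
    positive if $f_k(\ba)=1$, and all negative otherwise.
  \end{claim}

  To see this, note that the vectors $\pi_k(w_i)$ span the $p$-dimensional space
  $\pi_k(W)$, and that their only linear dependence, up to scaling, has
  coefficients $\lambda_{k,i}$. The image of the $i$-th vertex of $\ba$ is
  \[
    u_i=r_i+\varepsilon\,\varphi_k(t_i(a_i))\,\pi_k(z_k),
  \]
  where $r_i\in\pi_k(W)$ tends to $\pi_k(w_i)$ as $\varepsilon\to0$. For small
  $\varepsilon$, the $r_i$ still span $\pi_k(W)$, and they satisfy a dependence
  $\sum_i\mu_ir_i=0$ with $\mu_i\to\lambda_{k,i}>0$. Therefore
  \[
    \sum_{i=0}^p\mu_iu_i=\varepsilon h\,\pi_k(z_k),\qquad\text{where}\quad
    h=\sum_{i=0}^p\mu_i\,\varphi_k(t_i(a_i))\ \longrightarrow\
    s_k(\ba)-\tfrac12 .
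  \]
  The limit is nonzero, and it is positive exactly when $f_k(\ba)=1$. So the
  span of the $u_i$ contains $\pi_k(z_k)$, hence also the $r_i$, and $\pi_k(z_k)$
  has coordinates $\mu_i/(\varepsilon h)$. This proves the claim.

  Fix such an $\varepsilon$. The conclusion of Claim~\ref{cl:sign} and the
  containment in $U$ are open conditions on the vertices, and they are all that
  we use from here on. After a small perturbation, the vertices are distinct and
  in general position. Since $2p+2\leq n+1$, we obtain by~\eqref{eq:compatible} a
  geodesic complex $P\cong P_X$. It lies in $U$ by convexity and misses $S_1$ and
  $S_2$ by the claim. In particular, it misses $|D_1|\cup|D_2|$.

  Let $\alpha$ be any $p$-cycle of $P$, and let $\beta_k$ be as in $(\ast)$.
  Regard $S_k$ as a $q$-cycle. After a common subdivision, the simplex $\tau_k$
  cancels in $\beta_k+S_k$, so this cycle is supported in $Y$. As $\alpha$ bounds
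  in $U$, we have $\lk(\alpha,\beta_k)=\lk(\alpha,S_k)$. Now $S_k$ bounds the
  half of a great $(q+1)$-sphere
  \[
    E_k=S^n\cap(T_k+\RR_{\geq0}\,z_k).
  \]
  By Claim~\ref{cl:sign}, a facet $\ba$ of $P$ meets $E_k$ transversally in one
  interior point if $f_k(\ba)=1$, and misses $E_k$ otherwise. Consequently,
  $\lk(\alpha,\beta_k)=f_k(\alpha)$, and $(\ast)$ follows from
  Lemma~\ref{lem:ramsey}.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

It remains to arrange the complexes of Lemma~\ref{lem:block} along half of a
great circle, and to tie each one to the next by Lemma~\ref{lem:bundle}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $\delta<1$. Choose an integer $m>4\pi/\delta$ and points
  $c_0,c_1,\dots,c_m=-c_0$ along a great circle, with consecutive points at
  distance $\pi/m$. For $0\leq j<m$, let $B_j$ be a complex given by
  Lemma~\ref{lem:block} in the open cap of radius $\pi/(3m)$ around $c_j$.
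  These caps and their antipodes are pairwise disjoint. Perturb the vertices of
  $B_0,\dots,B_{m-1}$ so that together they are in general position, and put
  $B_m=-B_0$.

  For $0\leq j<m$, the complexes $B_j$ and $B_{j+1}$ lie in the open cap $C_j$
  of radius $2\pi/m$ around $c_j$, whose diameter is less than $\delta$. For
  each facet $\tau_1$ of $B_j$ and each facet $\tau_2$ of $B_{j+1}$, apply
  Lemma~\ref{lem:bundle} with $D_1=B_j$, $D_2=B_{j+1}$ and $C=C_j$, and call the
  resulting complex $P(\tau_1,\tau_2)$. Perturb the vertices of these complexes
  so that they are all distinct and, together with the vertices of
  $B_0,\dots,B_{m-1}$, in general position.

  Let $A$ be the union of $B_0,\dots,B_{m-1}$, all the complexes
  $P(\tau_1,\tau_2)$, and the antipodes of all of these. Two simplices from the
  complexes $\pm B_j$ are compatible by construction. Any other two simplices of
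  $A$ have at most $(p+1)+(q+1)=n+1$ vertices in total, so they are compatible
  by~\eqref{eq:compatible}. Thus $A$ is a symmetric geodesic complex with mesh
  less than $\delta$. By Lemma~\ref{lem:extension}, it is a subcomplex of a
  symmetric geodesic triangulation $K$ of $S^n$ with mesh less than $\delta$.

  Suppose that $K$ has a hemisphere $H$. For $0\leq j<m$, colour the facets of
  $B_j$ according to whether or not they are contained in $H$; those which are
  not are contained in $-H$. By Lemma~\ref{lem:block}, there are a nonzero
  $q$-cycle $\gamma_j$ of $B_j$ and a sign $\theta_j\in\{1,-1\}$ such that
  $|\gamma_j|\subset\theta_jH$. Let $\gamma_m$ be the antipode of $\gamma_0$, and
  let $\theta_m=-\theta_0$, so that $|\gamma_m|\subset\theta_mH$ as well. The
  signs are not all equal, so $\theta_{j+1}=-\theta_j$ for some $j$. Exchanging
  $H$ and $-H$ if necessary, we have
  \[
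    |\gamma_j|\subset-H,\qquad|\gamma_{j+1}|\subset H.
  \]

  Pick a facet $\tau_1$ in $\gamma_j$ and a facet $\tau_2$ in $\gamma_{j+1}$. Let
  $\mathcal F_1$ consist of the facets of $P(\tau_1,\tau_2)$ contained in $H$,
  and let $\mathcal F_2$ consist of the others, which are contained in $-H$.
  Apply property $(\ast)$ with $\beta_1=\gamma_j$ and $\beta_2=\gamma_{j+1}$. We
  obtain either a cycle $\alpha$ in $H$ with $\lk(\alpha,\gamma_j)=1$, or a cycle
  $\alpha$ in $-H$ with $\lk(\alpha,\gamma_{j+1})=1$. In the first case
  Lemma~\ref{lem:unlinked} is contradicted for the ball $H$, and in the second
  case for the ball $-H$. Hence $K$ has no hemisphere.
\end{proof}

Together with Theorem~\ref{thm:2d}, this shows that the answer to
Problem~\ref{prob:ps} is affirmative precisely when $n\leq2$.

By Proposition~\ref{prop:sd}, the obstruction in a geodesic triangulation always
disappears after one barycentric subdivision. That proof depends on great
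spheres cutting the simplices into convex cells, and we do not expect any
analogue when the simplices are allowed to be curved.

\begin{conjecture}
  For every $r\geq1$, there is a symmetric triangulation of $S^3$ whose $r$-th
  barycentric subdivision is not aligned with hemispheres.
\end{conjecture}

\end{document}
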